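\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newenvironment{proof}{\par\noindent\textbf{Proof.~}}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A $(13/16-\eps)$-Approximation Algorithm for the\\ Maximum Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum traveling salesman problem (Max TSP) asks for a heaviest Hamiltonian cycle in a complete undirected graph whose edge weights are nonnegative but otherwise arbitrary. For every fixed $\eps>0$ we give a deterministic polynomial-time algorithm with approximation ratio $\frac{13}{16}-\eps$. This improves on the ratio $\frac45$ obtained by Dudycz, Marcinkowski, Paluch and Rybicki in 2015. The algorithm distributes two copies of a triangle-free $2$-matching and one matching among three families of disjoint paths. The only obstacles are $4$-cycles that span two edges of the matching, and we recover part of the loss on each of them with one extra edge, called a \emph{link}. If the edges of positive weight form no $4$-cycle, the ratio is $\frac56-\eps$.
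\end{abstract}

\section{Introduction}

An instance of the maximum traveling salesman problem (Max TSP) is a complete undirected graph $G=(V,E)$ on $n$ vertices with a weight $w(e)\ge 0$ on each edge. The task is to find a tour, that is, a Hamiltonian cycle, of the largest possible weight. We denote this weight by $\opt$. The triangle inequality is not assumed. Algorithms for Max TSP also serve as subroutines, for instance in packing cycles and paths~\cite{ZX}.

\medskip\noindent
\textbf{Previous results.} Fisher, Nemhauser and Wolsey~\cite{FNW} obtained the ratio $\frac23$. Serdyukov~\cite{Ser} reached $\frac34$ by exchanging edges between a cycle cover and a matching. Hassin and Rubinstein~\cite{HR} came arbitrarily close to $\frac{25}{33}$ with a randomized algorithm. Deterministic algorithms with ratios $\frac{61}{81}$ and $\frac79$ are due to Chen, Okamoto and Wang~\cite{COW} and to Paluch, Mucha and M\k{a}dry~\cite{PMM}. To our knowledge, the best ratio so far is $\frac45$, achieved in time $O(n^3)$ by Dudycz, Marcinkowski, Paluch and Rybicki~\cite{DMPR}. Their paper is the starting point of this one.

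\medskip\noindent
\textbf{Related work.} Max TSP is APX-hard already for weights $0$ and $1$, as follows from~\cite{PY}. Better ratios are known for restricted weights: $\frac78$ for metrics~\cite{KM}, and $\frac67$ for the maximum path cover problem~\cite{BK}, which corresponds to weights $0$ and $1$. Heavy forests under general degree bounds are studied in~\cite{TTW}.

A \term{$2$-matching} is a set of edges that meets every vertex at most twice. Papadimitriou and Yannakakis~\cite{PY} used triangle-free $2$-matchings to approximate TSP with distances one and two. An approximation scheme for the weighted triangle-free problem was found recently by Bosch-Calvo, Grandoni, Kobayashi and Noguchi~\cite{BGKN}, and we use it as a black box. Noguchi and Terao~\cite{NT} have a scheme that excludes $4$-cycles as well, but it maximizes the number of edges and not their weight.

\medskip\noindent
\textbf{Our approach and results.} A \term{path set} is the edge set of a family of vertex-disjoint paths. Every path set extends to a tour of at least the same weight. Following~\cite{DMPR}, we take two copies of a $2$-matching $C$ and one copy of a matching $M$, and try to \term{path-$3$-color} them, that is, to split them into three path sets. If $w(C)\approx\opt$ and $w(M)\approx\frac12\opt$, success would give the ratio $\frac56$. Certain cycles of length three and four, named \emph{kites} in~\cite{DMPR}, make this impossible. The algorithm of~\cite{DMPR} moves their surplus edges into two further path sets built from a second cycle cover. We use three path sets only. Since our $C$ is triangle-free, all kites have length four, and we treat them in two ways.

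\emph{Choosing the matching after the cycles.} We let $M$ maximize a modified weight that charges a penalty for each kite. The modified weight is encoded by small gadgets, in the spirit of the half-edge gadgets of~\cite{PEZ,DMPR}. An optimal tour, with one edge removed, splits into two matchings. A given $4$-cycle is a kite for at most one of them, so the penalty is paid only half of the time.

\emph{Links.} In the coloring we construct, every vertex has room for one more edge in some color. A kite is isolated from the rest of $C\cup M$, so its colors can be permuted at will. Hence each kite can be joined to an outside vertex by one additional edge, its link. Adding outside edges at kites also occurs in~\cite{DMPR}. Our links, however, are taken from the whole graph and are not removed from any other path set.

\emph{Closing squares in the optimal tour.} To show that good links exist, we delete the tour edges that touch a kite and insert the kite as a $4$-cycle. The result is a triangle-free $2$-matching, so it cannot be much heavier than $C$. Thus either the tour edges leaving the kites are heavy, and make good links, or $C$ is heavier than the tour.

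\medskip
We prove the following.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, Max TSP has a deterministic $(\frac{13}{16}-\eps)$-approximation algorithm with running time $n^{O(1/\eps)}$. On instances in which the edges of positive weight form no $4$-cycle, its ratio is $\frac56-\eps$.
\end{theorem}

We do not reach $\frac56$ on general instances. What separates our bound from $\frac56$, apart from $\eps$, is $\frac1{48}$ of the weight of the $4$-cycles of $C$; see inequality~\eqref{eq:final}.

\section{Path-$3$-coloring outside kites}\label{sec:color}

Let $\nu$ be the maximum weight of a triangle-free $2$-matching of $G$. Deleting the lightest edge of each cycle of such a $2$-matching leaves a path set, so $\nu\le\frac43\opt$. Besides standard facts on weighted matchings~\cite{Sch}, we need one external result.

\begin{theorem}[{\cite[Theorem 1 and its proof]{BGKN}}]\label{thm:ptas}
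For every fixed $\delta>0$ and every simple graph with nonnegative edge weights, a triangle-free $2$-matching of weight at least $(1-\delta)\nu$ can be computed deterministically in time $n^{O(1/\delta)}$.
\end{theorem}

We compute such a $2$-matching and discard its edges of weight zero. We then replace each of its $4$-cycles by a heaviest $4$-cycle on the same vertices, and call the result $C$. The components of $(V,C)$ are paths, possibly trivial, and cycles of length at least four. The $4$-cycles of $C$ are called \term{squares}. We write $\Sq$ for the set of squares and $w(\Sq)$ for their total weight.

The six edges of $G$ between the vertices of a square $s$ are its \term{inner} edges. They form three perfect matchings of $V(s)$. Two of these, $P_s$ and $Q_s$, make up $s$, and the third, $D_s$, consists of the diagonals. Let their weights be $p_s$, $q_s$ and $d_s$. As $s$ is a heaviest $4$-cycle on $V(s)$, we can choose the names so that
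\[
p_s\ge q_s\ge d_s,\qquad w(s)=p_s+q_s .
\]

\begin{definition}
Let $M$ be a matching of $G$, not necessarily perfect. A square $s$ is a \term{kite} of $M$ if $M$ contains two inner edges of $s$. It is \term{special} for $M$ if $M$ contains exactly one inner edge of $s$ and this edge belongs to $Q_s$.
\end{definition}

In the rest of this section $M$ is an arbitrary matching. Let $V_0$ be the set of vertices outside its kites. No edge of $C\cup M$ joins a kite to another vertex. Let $C_0$ and $M_0$ be the parts of $C$ and $M$ inside $V_0$.

We begin with a lemma on edge colorings, proved in Section~\ref{sec:euler}. Its $4$-regular case is contained in Gupta's bound on the cover index of a multigraph~\cite{Gup}.

\begin{lemma}\label{lem:euler}
Let $\Gamma$ be a loopless multigraph in which every degree is $1$, $2$ or $4$. In linear time one can color the edges of $\Gamma$ with $1,2,3$ so that two colors appear at each vertex of degree $2$ and three colors appear at each vertex of degree $4$.
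\end{lemma}

\begin{lemma}\label{lem:label}
One can compute a labeling $c:V_0\to\{1,2,3\}$ such that $c(u)=c(v)$ for every $uv\in M_0$ and all three labels occur on every cycle of $C_0$.
\end{lemma}

\begin{proof}
A \emph{unit} is an edge of $M_0$ or a vertex of $V_0$ not covered by $M_0$. We assign labels to units. A unit is \emph{private} to a cycle $Z$ of $C_0$ if all its vertices lie on $Z$. Suppose that $Z$ has $i$ private units and that $j$ edges of $M_0$ have exactly one endpoint on $Z$. Then $4\le |Z|\le 2i+j$.
\begin{itemize}
\item If $i=0$, then $j\ge4$, and $Z$ marks four of these $j$ edges.
\item If $i=1$, then $j\ge2$, and $Z$ marks two of them.
\item If $i=2$, then $j\ge1$, since otherwise $Z$ would be a kite.
\end{itemize}
Form a multigraph $\Gamma$ from the marked edges. An endpoint that lies on a cycle which marked the edge is replaced by a vertex representing that cycle. Every other endpoint becomes a separate vertex of degree one. Label the marked edges according to Lemma~\ref{lem:euler}, and label the other non-private units arbitrarily. Now each cycle with $i$ private units carries at least $3-i$ different labels. We give the missing labels to its private units, which meet no other cycle.
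\end{proof}

The coloring rule in the next proof, in which the edge leaving a vertex avoids the color of the matching edge at that vertex, comes from~\cite[Lemma 1]{DMPR}.

\begin{lemma}\label{lem:outside}
One can compute path sets $F_1,F_2,F_3$ on $V_0$ and a function $f:V_0\to\{1,2,3\}$ such that every $v\in V_0$ has degree at most one in $F_{f(v)}$, and
\[
w(F_1)+w(F_2)+w(F_3)= 2w(C_0)+w(M_0)+\sum_{s\text{ special}}(p_s-q_s).
\]
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{lem:label} and orient each path and cycle of $C_0$. For a color $k$, let $C^k$ consist of the arcs of $C_0$ whose tail does not have label $k$, and let $M^k$ consist of the edges of $M_0$ with label $k$. Each arc lies in two of the sets $C^k$, and each edge of $M_0$ in one of the sets $M^k$.

Every cycle of $C_0$ carries the label $k$, so the components of $(V_0,C^k)$ are directed paths. We call them \emph{segments}. A vertex with label $k$ is the last vertex of its segment. Therefore:
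\begin{itemize}
\item[$(*)$] in color $k$, each segment contains at most one vertex covered by $M^k$, and this vertex is an end of the segment.
\end{itemize}
If $v$ has a predecessor $v^-$ in $C_0$, put $f(v)=c(v^-)$. Otherwise choose $f(v)$ arbitrarily. In color $f(v)$ no arc enters $v$, and $v$ does not have both a leaving arc and a matching edge. Its degree in this color is thus at most one.

Next we modify each special square $s$. Write $Q_s=\{ab,uv\}$ with $ab\in M$. Exactly three units meet $s$, so the labels $c(u)$, $c(v)$ and $c(a)=c(b)$ are distinct. Remove $ab$ from $M^{c(a)}$. Replace the segments on $V(s)$ by the path $s-uv$ in colors $c(u)$ and $c(v)$, and by the path $s-ab$ in color $c(a)$. Put $f(u)=c(v)$, $f(v)=c(u)$ and $f(a)=f(b)=c(a)$. Property $(*)$ and the degree condition still hold. The inner edges of $s$ previously contributed $2w(s)+w(ab)$, and now contribute
\[
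3w(s)-2w(uv)-w(ab)=2w(s)+w(ab)+(p_s-q_s).
\]

Let $F_k$ be the union of $M^k$ and the segments of color $k$. By $(*)$, the edges of $M^k$ join ends of segments in disjoint pairs. Hence $F_k$ is a path set.
\end{proof}

\section{A matching chosen with respect to $C$}\label{sec:matching}

For a square $s$ put
\[
\lambda_s=\frac{w(s)}8,\qquad \sigma_s=\frac{p_s-q_s}{2}.
\]

\begin{definition}
For a matching $N$ and a square $s$, let $N_s$ be the set of inner edges of $s$ that belong to $N$. Define
\[
b_s(N)=\begin{cases}
p_s-\lambda_s-w(N_s) & \text{if $s$ is a kite of $N$,}\\
\sigma_s & \text{if $s$ is special for $N$,}\\
0 & \text{otherwise.}
\end{cases}
\]
The \term{value} of $N$ is $\val(N)=w(N)+\sum_{s\in\Sq}b_s(N)$.
\end{definition}

So the two matching edges of a kite count together as $p_s-\lambda_s$, where $\lambda_s$ is the penalty. The bonus $\sigma_s$ is what allows this penalty to be expressed by a gadget, and Lemma~\ref{lem:outside} shows that the bonus can really be collected.

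\begin{lemma}\label{lem:matching}
A matching $M$ of maximum value can be computed in time $O(n^3)$.
\end{lemma}

\begin{proof}
Consider a square $s=v_1v_2v_3v_4$ and put $\tau_s=(p_s-d_s)/2\ge0$. Obtain $\tilde w$ from $w$ by adding $\sigma_s$ to both edges of $Q_s$ and $\tau_s$ to both diagonals. Under $\tilde w$, each of the three perfect matchings of $V(s)$ weighs $p_s$. For $v\in V(s)$ let
\[
\beta(v)=\frac12\Big(\sum_{u\in V(s)\setminus\{v\}}\tilde w(uv)-p_s\Big).
\]
Then $\beta(u)+\beta(v)=\tilde w(uv)$ for every inner edge $uv$, and the four numbers $\beta(v)$ add up to $p_s$.

Delete the inner edges of $s$ and add four new vertices $x,y,x',y'$, with the following edges:
\begin{itemize}
\item $xy$ of weight $0$, and $x'y'$ of weight $\lambda_s$;
\item for $v\in\{v_1,v_3\}$: $vx$ and $vx'$ of weight $\beta(v)$, and $vy$ and $vy'$ of weight $\beta(v)-\tau_s$;
\item for $v\in\{v_2,v_4\}$: $vy$ and $vy'$ of weight $\beta(v)$, and $vx$ and $vx'$ of weight $\beta(v)-\tau_s$.
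\end{itemize}
Do this for all squares, and compute a heaviest matching among those that cover all new vertices. This is an ordinary weighted matching problem on $O(n)$ vertices: add a large constant to each edge for every new vertex it covers.

In such a matching, $x$ and $y$ are matched either to each other or both to vertices of $s$, and the same holds for $x'$ and $y'$. So the set $U\subseteq V(s)$ of vertices matched inside the gadget has even size. Every even set can occur. For a given $U$, the largest weight available in the gadget is as follows.
\begin{itemize}
\item If $U=\emptyset$, it is $\lambda_s$.
\item If $U=\{u,v\}$, it is best to match $x'$ with $y'$. This gives $\lambda_s+\tilde w(uv)$ when $uv$ is an edge of $s$, and $\lambda_s+\tilde w(uv)-\tau_s=\lambda_s+w(uv)$ when $uv$ is a diagonal.
\item If $U=V(s)$, it is $\sum_{v\in V(s)}\beta(v)=p_s$.
\end{itemize}
In each case this equals $\lambda_s+w(N_s)+b_s(N)$ for any matching $N$ such that $N_s$ covers exactly $U$. Replacing the edges used in each gadget by a perfect matching of its set $U$ therefore yields a matching of $G$ of maximum value.
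\end{proof}

From now on $M$ is this matching and $\Ki$ is the set of its kites.

\section{Links and completing the path-coloring}\label{sec:links}

For a vertex $u$ of a square $s$, let $H_u$ be a heaviest Hamiltonian path on $V(s)$ that has $u$ as an end. It may use diagonals. Put
\[
h(u)=w(s)-w(H_u).
\]

\begin{definition}
A \term{link} of a kite $s$ is a pair $(u,v)$ with $u\in V(s)$ and $v\in V\setminus V(s)$. Its \term{target} is $v$ and its \term{profit} is $w(uv)-h(u)$. For each $u\in V(s)$ the kite also has an \term{empty link} at $u$, with no target and with profit $-h(u)$. A \term{link system} consists of one link of each kite, such that no two links have the same target.
\end{definition}

A target may lie in another kite. Consider the bipartite multigraph that has $\Ki$ on one side, has $V$ and one private vertex per kite on the other side, and has an edge for every link. An empty link leads to the private vertex of its kite. Link systems are exactly the matchings of this graph that cover $\Ki$. Hence a link system of maximum total profit can be found in time $O(n^3)$. Let $L$ be its profit.

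\begin{lemma}\label{lem:complete}
One can compute three path sets of $G$ whose total weight $W$ satisfies
\[
W\ge 2w(C)+\val(M)+\sum_{s\in\Ki}\lambda_s+L .
\]
\end{lemma}

\begin{proof}
Start with the path sets and the function $f$ of Lemma~\ref{lem:outside}. Let $s$ be a kite whose link starts at $u$, and write $Q_s=\{e,e'\}$. We give three different colors to the three paths
\[
H_u,\qquad s-e,\qquad s-e'.
\]
We call $H_u$ the \emph{main path} of $s$ and denote its color by $g(s)$. Every vertex $v$ of $s$ is an end of exactly one of $s-e$ and $s-e'$, and we let $f(v)$ be the color of that path. Thus $v$ has degree one in color $f(v)$, and $f(v)\neq g(s)$.

We claim that the colors can be assigned so that
\begin{equation}\label{eq:agree}
g(s)=f(v)\qquad\text{whenever the link of $s$ has target $v$.}
\end{equation}
Draw an arc from $s$ to $s'$ if the target of the link of $s$ lies in the kite $s'$. This digraph has no loops and all its outdegrees are at most one, so its directed cycles are disjoint. On each directed cycle, choose $g$ so that consecutive kites get different colors. For every arc $s\to s'$ of the cycle, the color $g(s)$ is then one of the two colors of $s'$ other than $g(s')$. We distribute these two colors in $s'$ so that \eqref{eq:agree} holds for $s$. The remaining kites can be ordered so that each comes after the kite, if any, that contains its target. In this order we define $g(s)$ by \eqref{eq:agree}, or arbitrarily if the link is empty, and distribute the other two colors arbitrarily. This proves the claim.

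At this point each color class is a path set. For each nonempty link $(u,v)$ of a kite $s$, add the edge $uv$ to color $g(s)$. Fix a color $k$. The targets of its links are distinct and satisfy $f(v)=k$. So each of them had degree at most one in color $k$, and none lies on a main path of color $k$. A main path of color $k$ is therefore met by no added edge of that color except its own link, which is attached at an end. Hence no cycle and no vertex of degree three is created.

A kite $s$ contributes $3w(s)-q_s=2w(s)+p_s$ plus the profit of its link. Finally,
\[
\val(M)=w(M_0)+\sum_{s\text{ special}}\sigma_s+\sum_{s\in\Ki}(p_s-\lambda_s)
\]
and $p_s-q_s\ge\sigma_s$. Adding the weight from Lemma~\ref{lem:outside} gives the bound.
\end{proof}

\section{Summary}

We may assume that $\eps<\frac12$. Put $\delta=\eps/2$. Instances with $n<1/\delta$ are solved by enumeration. On all others we run the following algorithm.

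\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\smallskip
\term{Algorithm Links}
\begin{enumerate}
\item Find a triangle-free $2$-matching $C$ with $w(C)\ge(1-\delta)\nu$. Discard its edges of weight zero, and make each square a heaviest $4$-cycle on its vertices.
\item Find a matching $M$ of maximum value (Lemma~\ref{lem:matching}).
\item Build three path sets outside the kites of $M$ (Lemma~\ref{lem:outside}).
\item Find a link system of maximum profit.
\item Add the kites and their links to the path sets (Lemma~\ref{lem:complete}).
\item Extend the heaviest of the three path sets to a tour and return it.
\end{enumerate}
\smallskip
\end{minipage}}
\medskip

Step 1 takes time $n^{O(1/\eps)}$ and the other steps take time $O(n^3)$. The returned tour weighs at least $W/3$.

\section{Analysis of Algorithm Links}\label{sec:analysis}

Let $T$ be an optimal tour with its lightest edge removed. Then $T$ is a Hamiltonian path, and
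\[
\nu\ge w(T)\ge(1-1/n)\opt\ge(1-\delta)\opt .
\]
Taking the edges of $T$ alternately splits it into two matchings $T^1$ and $T^2$. For a square $s$, let $T_s$ be the set of inner edges of $s$ that belong to $T$. It is a path set with at most three edges. Let $X_s$ be the total weight of the edges of $T$ with exactly one endpoint in $s$. For $u\in V(s)$ put $m(u)=2-\deg_{T_s}(u)$. Define
\begin{align*}
r_s&=\frac1{8-2|T_s|}, &
\Delta_s&=w(s)-w(T_s)-X_s,\\
\gamma_s&=\frac{b_s(T^1)+b_s(T^2)}2, &
\phi_s&=r_s\Big(\sum_{u\in V(s)}m(u)h(u)-w(s)+w(T_s)\Big).
\end{align*}
Note that $r_s\le\frac12$ and $r_s\sum_{u\in V(s)}m(u)=1$. Since $M$ has maximum value,
\begin{equation}\label{eq:val}
\val(M)\ge\frac{\val(T^1)+\val(T^2)}2=\frac{w(T)}2+\sum_{s\in\Sq}\gamma_s .
\end{equation}

\begin{lemma}\label{lem:profit}
$L\ge-\sum_{s\in\Ki}(r_s\Delta_s+\phi_s)$.
\end{lemma}

\begin{proof}
We construct a fractional link system. Let $s$ be a kite and $u\in V(s)$. At most $m(u)$ edges $uv$ of $T$ leave $s$ at $u$. Take each corresponding link $(u,v)$ with coefficient $r_s$. Give the empty link at $u$ the coefficient that brings the total at $u$ to $m(u)r_s$.

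The coefficients of each kite add up to $1$. A vertex $v$ is the target of at most two of these links, one for each edge of $T$ at $v$, and each has coefficient at most $\frac12$. So we have a fractional matching that covers $\Ki$ in the bipartite graph of Section~\ref{sec:links}. By the integrality of the bipartite matching polytope, $L$ is at least its profit, which is
\[
\sum_{s\in\Ki}r_s\Big(X_s-\sum_{u\in V(s)}m(u)h(u)\Big)=-\sum_{s\in\Ki}(r_s\Delta_s+\phi_s).
\]
\end{proof}

The number $\Delta_s$ is the gain from closing the square $s$ in $T$. The next lemma bounds these gains.

\begin{lemma}\label{lem:close}
For any numbers $\pi_s\in[0,1]$, $s\in\Ki$, we have $\sum_{s\in\Ki}\pi_s\Delta_s\le\nu-w(T)$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\Ki$. Delete from $T$ all edges that touch a square of $\mathcal A$, and add the squares of $\mathcal A$. The result consists of disjoint paths and $4$-cycles, so it is a triangle-free $2$-matching. Its weight is at least $w(T)+\sum_{s\in\mathcal A}\Delta_s$; an edge between two squares of $\mathcal A$ is subtracted twice in this expression, which only lowers it. Hence $\sum_{s\in\mathcal A}\Delta_s\le\nu-w(T)$. Now put each $s$ in $\mathcal A$ with probability $\pi_s$ and take expectations.
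\end{proof}

What remains is an inequality about a single square. Its proof is deferred to Section~\ref{sec:square}.

\begin{lemma}\label{lem:square}
Every square $s$ satisfies $\gamma_s\ge-\frac1{16}w(s)$ and $\gamma_s+\lambda_s-\phi_s\ge-\frac1{16}w(s)$.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Lemma~\ref{lem:complete}, inequality~\eqref{eq:val} and Lemma~\ref{lem:profit} give
\[
W\ge 2w(C)+\frac{w(T)}2+\sum_{s\in\Sq\setminus\Ki}\gamma_s+\sum_{s\in\Ki}(\gamma_s+\lambda_s-\phi_s)-\sum_{s\in\Ki}r_s\Delta_s .
\]
By Lemma~\ref{lem:square}, the first two sums together are at least $-w(\Sq)/16$. By Lemma~\ref{lem:close} with $\pi_s=\frac{16}{31}r_s$, the last sum is at most $\frac{31}{16}(\nu-w(T))$. Dividing by three and rearranging,
\begin{equation}\label{eq:final}
\frac W3\ \ge\ \frac{13}{16}\,w(T)+\frac{w(C)-w(\Sq)}{48}-\frac{31}{48}\,\big(\nu-w(C)\big).
\end{equation}
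The middle term is nonnegative, and $\nu-w(C)\le\delta\nu\le\frac43\delta\,\opt$. Therefore
\[
\frac W3\ge\Big(\frac{13}{16}(1-\delta)-\frac{31}{36}\delta\Big)\opt\ge\Big(\frac{13}{16}-\eps\Big)\opt .
\]
If the edges of positive weight form no $4$-cycle, then $\Sq=\emptyset$. As $w(C)\ge(1-\delta)w(T)\ge(1-2\delta)\opt$, inequality~\eqref{eq:final} then gives
\[
\frac W3\ge\Big(\frac{13}{16}(1-\delta)+\frac{1-2\delta}{48}-\frac{31}{36}\delta\Big)\opt\ge\Big(\frac56-\eps\Big)\opt .
\]
\hfill$\Box$

\section{Proof of Lemma~\ref{lem:euler}}\label{sec:euler}

The number of vertices of degree one is even. Join them in pairs by auxiliary edges, so that all degrees become $2$ or $4$. We color each connected component separately.

Let $e_1,e_2,\dots$ be an Euler circuit of the component, starting at a vertex $z$. Let $e_i$ be the first edge that returns to $z$, and let $y$ be the vertex that $e_i$ leaves. There are no loops, so $i\ge2$ and $y\neq z$. The \emph{first pair} of $z$ is $\{e_1,e_i\}$. The first pair of any other vertex consists of the two edges of the first passage through it. Give $e_1$ color $1$, and color the other edges in the order of the circuit by two rules.
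\begin{enumerate}
\item On the first passage through a vertex other than $z$, the leaving edge gets one of the two colors different from that of the entering edge.
\item When a vertex is left for the second time, the leaving edge gets the color missing from the first pair of that vertex.
\end{enumerate}
The color of $e_i$ is decided when Rule 1 is applied at $y$. It is either the color chosen there or, by Rule 2, the other of the two colors that were available. The two choices at $y$ thus give $e_i$ different colors, and we take one for which $e_i$ does not get color $1$.

Now every first pair, including that of $z$, has two different colors. Rule 2 supplies the third color at each vertex of degree $4$. Finally we delete the auxiliary edges. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:square}}\label{sec:square}

We drop the subscript $s$ from $P,Q,D,p,q,d,\lambda,\sigma,r,\gamma$ and $\phi$. Since $w(s)/16=\lambda/2$, we have to show that
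\begin{equation}\label{eq:goal}
\gamma\ge-\frac\lambda2\qquad\text{and}\qquad \phi\le\gamma+\frac32\lambda .
\end{equation}

For any matching $N$ we have $b_s(N)\ge-\lambda$ if $s$ is a kite of $N$, because $w(N_s)\le p$. Otherwise $b_s(N)\ge0$. As $|T_s|\le3$, the square $s$ is a kite of at most one of $T^1$ and $T^2$. This proves the first inequality in~\eqref{eq:goal}. It also shows that the second one holds whenever $\phi\le\lambda$.

Removing from $s$ an edge at $u$ leaves a Hamiltonian path on $V(s)$ with end $u$. So $h(u)$ is at most the weight of either edge of $s$ at $u$. The endpoints of an edge of $Q$ lie on different edges of $P$, and the endpoints of any other inner edge lie on different edges of $Q$. Hence
\begin{equation}\label{eq:h}
h(u)+h(v)\le\begin{cases}p&\text{if }uv\in Q,\\ q&\text{if }uv\in P\cup D.\end{cases}
\end{equation}
We also use $q/4\le\lambda$ and $p/4=\lambda+\sigma/4$.

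\medskip\noindent
\term{Case 1:} $T_s$ is a path with three edges.

Let $u$ and $v$ be its ends and put $t=w(s)-w(T_s)$. By the definition of $h$, both $h(u)$ and $h(v)$ are at most $t$. Therefore
\[
\phi=\frac{h(u)+h(v)-t}2\le\frac{h(u)+h(v)}4 .
\]
If $uv\notin Q$, then \eqref{eq:h} gives $\phi\le q/4\le\lambda$. If $uv\in Q$, it gives $\phi\le\lambda+\sigma/4$. In this case the middle edge of $T_s$ is the other edge of $Q$. It belongs to one of $T^1,T^2$, and the two remaining edges of $T_s$ belong to the other. So $s$ is special for one of the two matchings, and $\gamma\ge(\sigma-\lambda)/2$. Thus $\gamma+\frac32\lambda\ge\lambda+\sigma/2\ge\phi$.

\medskip\noindent
\term{Case 2:} $T_s$ consists of two disjoint edges.

Here $m(u)=1$ for all $u\in V(s)$ and $w(T_s)\le p$. Applying \eqref{eq:h} to the two edges of $P$, we get
\[
\phi\le\frac{2q-(p+q)+p}4=\frac q4\le\lambda .
\]

\medskip\noindent
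\term{Case 3:} $T_s$ is empty, a single edge, or two adjacent edges.

Now $s$ is a kite of neither $T^1$ nor $T^2$, so $\gamma\ge0$. It suffices to prove $\phi\le\frac32\lambda=\frac3{16}w(s)$. Let $\eta(u)$ be the average weight of the two edges of $s$ at $u$. Then $h(u)\le\eta(u)$ and $\sum_{u\in V(s)}\eta(u)=w(s)$. With $\theta(uv)=\eta(u)+\eta(v)-w(uv)$ this yields
\[
\phi\le r\Big(w(s)-\sum_{e\in T_s}\theta(e)\Big).
\]
We have $\theta(e)=q/2$ for $e\in P$ and $\theta(e)=p/2$ for $e\in Q$. A diagonal $e$ has $w(e)\le d\le q$, so $\theta(e)=w(s)/2-w(e)\ge(p-q)/2$. All these numbers are nonnegative.

If $|T_s|\le1$, then $r\le\frac16$ and $\phi\le\frac16w(s)\le\frac3{16}w(s)$. If $T_s$ consists of two adjacent edges, they belong to different matchings among $P$, $Q$ and $D$. Their values of $\theta$ then add up to at least $p/2\ge w(s)/4$, and so $\phi\le\frac14\cdot\frac34w(s)=\frac3{16}w(s)$.

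\medskip
The three cases cover all path sets on four vertices. \hfill$\Box$

\end{document}
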